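# Exact crossover of the Ising model in clustered scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ferromagnetic Ising model is solved in the crossover region of quenched scale-free networks made of links and triangles, with degree exponent $2<\gamma\le3$. We prove that the crossover temperature $T_{\rm co}$ is fixed by a $2\times2$ matrix of degree moments, up to a window of width $(K^{5-\gamma}/N)^{1/2}$, where $N$ is the size and $K$ the largest degree. We obtain the distribution of the magnetization throughout this window. For $\mu$ single links and $\nu$ Poisson-distributed triangles per node, $T_{\rm co}$ exceeds that of the unclustered network with the same degrees by the asymptotic factor $1+2\nu/\mu$. This increase is caused by degree correlations, whereas loops can only lower the center of the window. Triangles with a power-law distribution are also covered. The results hold in Newman's ensemble, and also without multiple connections if $\gamma=3$ or $K\ll N^{1/(5-\gamma)}$. For $\gamma<3$, $K\simeq\sqrt N$ and no multiple connections, the factor is smaller, and we determine it too.

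## I. Introduction

Broad degree distributions and an abundance of triangles are two common features of real networks, and both affect cooperative phenomena. When the degrees $k$ follow a power law with $\gamma\le3$, an Ising ferromagnet is ordered at all temperatures in the infinite network [1–3]. A finite network shows instead a crossover from ferromagnetic to paramagnetic behavior. In the absence of clustering, tree-like calculations place it near $\langle k^2\rangle/\langle k\rangle$ [1,2].

Triangles can be incorporated through the ensemble of Newman and Miller [4,5], for which Yoon *et al.* [6] derived the critical point by belief propagation. Their argument takes the infinite-size limit first, and gives $T_c=\infty$ for $\gamma\le3$. Herrero [7] simulated this range and found that clustered networks have a higher $T_{\rm co}$ than unclustered ones with the same degrees, by a margin that grows with $N$. He attributed this to clustering, and left open the case of a power-law number of triangles per node.

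Critical windows are known in other settings. For annealed scale-free networks with $\gamma>3$, they were studied by Lee *et al.* [8] and Dommers *et al.* [9]. For quenched networks, Prodromidis and Sly [10] recently proved limit laws for the critical magnetization on random regular and Erdős–Rényi graphs. We know of no such result when $\langle k^2\rangle$ diverges, with or without triangles.

Here we prove one, and use it to determine the size and the origin of the effect seen in Ref. [7]. We apply the second-moment method, used for Ising partition functions in Refs. [10,11], to the high-temperature expansion. The divergence of $T_{\rm co}$ helps, because it makes the partition function self-averaging within the window.

Section II defines the networks and Sec. III develops the method. The results are in Sec. IV and a summary in Sec. V. Two appendices contain estimates on the networks alone.

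## II. Clustered scale-free networks

Node $i$ takes part in $s_i$ single links and $t_i$ triangles, so that $k_i=s_i+2t_i$. To treat several networks at once, we give it $d_{i\alpha}$ stubs of kind $\alpha$, with one or two kinds. The $L_\alpha=\sum_id_{i\alpha}$ stubs of each kind are partitioned uniformly at random into *blocks* of size $r_\alpha=2$ (links) or $3$ (triangles). We compare three networks with identical degrees:

- the *clustered* network (cl), with $d_i=(s_i,t_i)$ and $r=(2,3)$;
- the *unclustered* network (un), with one kind, $d_i=k_i$ and $r=2$;
- the *twin* network (tw), with $d_i=(s_i,2t_i)$ and $r=(2,2)$.

The twin has the degree correlations of the clustered network but no built-in triangles. This comparison was used for percolation in Refs. [5,12].

In the *free* ensemble [4] all partitions are allowed. The *simple* ensemble is conditioned to have no self-connections or multiple connections. The $d_{i\alpha}$ are fixed for each $N$, and $\mathbb P,\mathbb E$ refer to the random network $G$. Brackets $\langle\cdot\rangle$ denote averages over nodes. The letters $c,C$ are positive constants, $\asymp$ means equality up to such constants, and $O_P,o_P$ are orders in probability.

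With $K=\max_ik_i$ and $2<\gamma\le3$, we assume:

**(A)** At most $CNk^{1-\gamma}$ nodes have degree $\ge k$, for all $k\ge1$. Moreover $L_\alpha\ge cN$, $K\ge N^c$ and $K^2=o(\sum_ik_i^2)$.

**(B)** Each kind is either *heavy* or *light*. Heavy means that at least $cNk^{1-\gamma}$ nodes have $d_{i\alpha}-1\ge k$, for $1\le k\le cK$. Light means that $\sum_id_{i\alpha}^2=o(\sum_ik_i^2)$.

Independence of $s_i$ and $t_i$ is not required. For $\gamma=3$ the natural cutoff $K\asymp\sqrt N$ is allowed. For $\gamma<3$ we need $K\ll N^{1/(\gamma-1)}$, which includes $K\simeq\sqrt N$.

The networks of Ref. [7] have independent $s_i$ with distribution $ns^{-\gamma}$ for $s\ge k_0$, cut off at $\sqrt N$ if $\gamma<3$, and independent Poisson $t_i$ of mean $\nu$. We write $\mu$ for the limit of $\langle s\rangle$. By Chernoff bounds on dyadic ranges of degree, they satisfy (A) and (B), with light triangles, with probability arbitrarily close to one for suitable $c,C$.

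## III. Analytical method

### A. Model and scales

Spins $S_i=\pm1$ interact with coupling $J=1$ along links and sides of triangles. Thermal averages on a fixed network are written $\langle\cdot\rangle_T$. We study
$$M=\frac1N\sum_iS_i,\qquad \tilde M=\sum_ik_iS_i .$$
By Griffiths' inequalities [13], $\langle\tilde M^2\rangle_T$ decreases with $T$, down to $\sum_ik_i^2$. We define $T_{\rm co}$ as the highest temperature at which
$$\langle\tilde M^2\rangle_T\ge\Big(\sum_ik_i^2\Big)^2\Big(\sum_ik_i^4\Big)^{-1/2}.\tag{1}$$
The right side will turn out to be the critical scale, and it is the same for the three networks.

Let $\theta=\tanh(1/T)$. The Boltzmann factor of a block is proportional to $1+\theta_\alpha\sum S_iS_l$, summed over its pairs of stubs. Here $\theta_\alpha=\theta$ for links and $\theta_\alpha=\theta/(1-\theta+\theta^2)$ for triangles. Define
$$a_\alpha=\frac{(r_\alpha-1)\theta_\alpha}{L_\alpha},\qquad 
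\Gamma_{\alpha\beta}=\sqrt{a_\alpha a_\beta}\,\sum_id_{i\alpha}\,(d_{i\beta}-\mathbf 1_{\alpha=\beta}).\tag{2}$$
Let $T_*$ be the temperature at which the largest eigenvalue of $\Gamma$ is 1. From now on $\Gamma$ is evaluated at $T_*$, and $\mathbf e\ge0$ is its leading unit eigenvector. Our last assumption holds automatically unless there are two heavy kinds:

**(C)** The second eigenvalue satisfies $\Lambda_2\le1-c$.

At $T_*$ we put
$$v_i=(\sqrt{a_\alpha}\,d_{i\alpha})_\alpha,\qquad u_i=\mathbf e\cdot v_i,\qquad R=\Big(\sum_iu_i^4\Big)^{-1/4},\qquad g_i=Ru_i,$$
and also $w=(K^{5-\gamma}/N)^{1/2}$ and $p=\theta K^{3-\gamma}$. Appendix A shows that $\theta\asymp N/\sum_ik_i^2\to0$ and
$$R^2\asymp\frac1{\theta w}\to\infty,\qquad R^4=o(N),\qquad \sum_i|v_i|^2\asymp1,\qquad\sum_i|v_i|^4\asymp R^{-4}.\tag{3}$$
In the rest of this section $T=T_*(1-z/R^2)$, with $z$ fixed. In the simple ensemble we also require

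**(S)** $\gamma=3$, or $K^{5-\gamma}=o(N)$. Equivalently, $pw\to0$.

### B. Expansion in pairs of stubs

Let $F$ denote a set of disjoint pairs of stubs, each pair being of one kind. Write $F\subset G$ if every pair lies in a block, and $\partial F$ for the nodes having an odd number of stubs in $F$. Symbols such as $\theta^F$, $a^F$ and $h^{\partial F}$ denote products of $\theta_\alpha$, $a_\alpha$ and $h_i$ over the set.

A block cannot hold two disjoint pairs. Hence, for fields $b_i$ and $h_i=\tanh b_i$,
$$\big\langle e^{\sum_ib_iS_i}\big\rangle_T=\frac{Z(h)}{Z(0)}\prod_i\cosh b_i,\qquad Z(h)=\sum_{F\subset G}\theta^Fh^{\partial F}.\tag{4}$$
We compare $Z$ with a sum that does not involve $G$. By Wick's theorem,
$$Z^0(h):=\sum_Fa^Fh^{\partial F}=\mathbb E_Y\prod_i\big(\Phi_i^++h_i\Phi_i^-\big),\qquad 
\Phi_i^+\pm\Phi_i^-=\prod_\alpha(1\pm\xi_\alpha)^{d_{i\alpha}}.\tag{5}$$
Here $\xi_\alpha=\sqrt{a_\alpha(T_*)}\,Y_\alpha$, and the $Y_\alpha$ are independent centered Gaussians of variance $a_\alpha(T)/a_\alpha(T_*)=1+(z+o(1))/R^2$.

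We consider fields such that
$$h_i\ge0,\qquad\max_ih_i\to0,\qquad\sum_ih_i^2=O(1),\qquad R\sum_ih_i|v_i|=O(1).$$
Put $\psi(u)=\ln\cosh u-u^2/2$ and $\varphi(u)=\min(u^4,u^2)$, so that $-u^4/12\le\psi\le-c\varphi$. Let $\bar Y=(|Y_1|,|Y_2|)$.

**Lemma 1.** (i) For every $A$ there is a constant $C_A$ with the following property. If the variances are multiplied by $e^\varepsilon$, with $0\le\varepsilon\le A(\theta+R^{-2})$, then
$$\mathbb E_Y\prod_i(\Phi_i^++h_i\Phi_i^-)(\bar Y)\le C_AR\,\exp(C_A\varepsilon^2R^4).$$
(ii) With $\eta=\sum_ih_ig_i$ and a factor $c_N\asymp1$ independent of $h$,
$$Z^0(h)=c_NR\Big[\int e^{zx^2/2+\sum_i\psi(g_ix)+\eta x}\,dx+o(1)\Big]\asymp R .$$

*Proof.* (i) Take $Y\ge0$, and let $\sigma_j$ be the elementary symmetric polynomials of the values $\xi_\alpha$ carried by the stubs of node $i$. Then $\Phi_i^+=\sum_j\sigma_{2j}$ and $\Phi_i^-=\sum_j\sigma_{2j+1}$. Since $\sigma_{2j}\le(2\sigma_2)^j/(2j)!$ and $\sigma_{2j+1}\le\sigma_1\sigma_{2j}$,
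$$\Phi_i^+\le\cosh\sqrt{q_i},\qquad\Phi_i^-\le(v_i\cdot Y)\,\Phi_i^+,\tag{6}$$
where $q_i=2\sigma_2$. We have $\sum_iq_i=Y\cdot\Gamma Y$. Also $q_i\ge(\tilde v_i\cdot Y)^2$, where $\tilde v_i$ is $v_i$ with $d_{i\alpha}$ replaced by $\max(d_{i\alpha}-1,0)$.

Write $Y=y\,\mathbf e+y'\mathbf e^\perp$, omitting $y'$ if there is one kind. Then
$$\varphi(\tilde v_i\cdot Y)\ge\tfrac1{16}\varphi(y\,\tilde v_i\cdot\mathbf e)-|v_i|^2y'^2 .$$
We use $\psi\le-c\varphi$ with $c$ so small that (C) absorbs the last term. The logarithm of the integrand, including the Gaussian weight, is then at most
$$C+(\varepsilon+CR^{-2})|Y|^2+C|Y|/R-cy'^2-cI(y),\qquad I(y)=\sum_i\varphi(y\,\tilde v_i\cdot\mathbf e).$$
Appendix A shows that for every $A'$ there is $c'>0$ such that, for large $N$ and all $y$,
$$I(y)\ge\min\{c'(y/R)^4,\ A'(\theta+R^{-2})y^2\}.\tag{7}$$
For $A'$ large, the logarithm is therefore at most $C_A(1+\varepsilon^2R^4)-cy'^2-(y/R)^2$. Integration proves (i).

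(ii) The polynomials $\Phi_i^\pm$ have nonnegative coefficients. The preceding bound with $\varepsilon=0$ thus shows that the region $|Y|>mR$ contributes at most $R$ times a quantity that vanishes as $m\to\infty$.

For $|Y|\le mR$ we have $\xi_\alpha=O(R\sqrt{\theta/N})\to0$. With $U_i=\sum_\alpha d_{i\alpha}\operatorname{artanh}\xi_\alpha$,
$$\Phi_i^+=\cosh U_i\prod_\alpha(1-\xi_\alpha^2)^{d_{i\alpha}/2},\qquad\Phi_i^-=\Phi_i^+\tanh U_i .$$
Expanding in $\xi$ gives
$$\sum_i\ln\Phi_i^+=\tfrac12Y\cdot\Gamma Y+\sum_i\psi(U_i)+O(\theta R^4/N).$$
The field factor is bounded in this region, so the integrand is at most $Ce^{-cy'^2}$. It remains to consider bounded $y'$.

Put $y=Rx$, so that $U_i=g_ix+O(|v_i|)$. From $|\psi'(u)|\le|u|^3$ and Eq. (3), we get $\sum_i\psi(U_i)=\sum_i\psi(g_ix)+O(1/R)$. Hölder's inequality gives $\sum_ih_i|U_i|^3\le C(\max_i h_i)^{2/3}$, and hence $\sum_i\ln(1+h_i\tanh U_i)=\eta x+o(1)$. The quadratic terms, including the Gaussian weight, add up to $zx^2/2-(1-\Lambda_2)y'^2/2+o(1)$.

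We now integrate over $y'$ and let $m\to\infty$. The resulting integral has uniformly small tails by Eq. (7). It is bounded below because $\sum_i\psi(g_ix)\ge-x^4/12$. ∎

### C. Self-averaging

For $j=|F|=o(N)$, Appendix B proves
$$a^F\big[1-Cj(\delta+j/N)-C\epsilon_F\big]\le\theta^F\,\mathbb P(F\subset G)\le a^Fe^{Cj(\delta+j/N)}.\tag{8}$$
In the free ensemble, $\delta=\epsilon_F=0$. In the simple ensemble, $K/N\le\delta=o(R^{-2})$ and $\epsilon_F=\sum k_ik_l/N$, summed over the pairs of $F$. There, Eq. (8) refers to *simple* $F$, those without self-connections or repeated connections, and other $F$ have probability zero. The upper bound remains valid if some triples of stubs are also prescribed to be triangles, with a factor $2/L_\alpha^2$ for each.

**Lemma 2.** $Z(h)=e^{-\zeta}Z^0(h)\,[1+o_P(1)]$, where $\zeta=O(1)$ is independent of $h$ and vanishes in the free ensemble.

*Proof.* Put $j_0=\omega R^2$. We let $\omega\to\infty$ so slowly that $j_0^2/N$, $\delta j_0$ and $\omega\sqrt\theta$ tend to zero, as does $\omega pw$ in the simple ensemble. A subscript $\le$ restricts a sum to $|F|\le j_0$.

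*Step 1: large $F$ are negligible.* Doubling all $\theta_\alpha$ multiplies the term $F$ by $2^{|F|}$, and each block factor by at most $e^{C\theta}$. So in every network, the terms with $|F|>j_1=C_1\theta N$ make up a vanishing fraction of $Z$, if $C_1$ is large.

Next consider $j<|F|\le2j$, where $j=2^lj_0\le j_1$. Choose
$$\varepsilon=\min\{A(\theta+R^{-2}),\ j/(4C_AR^4)\}.$$
For $A$ large we have $\varepsilon\ge R^{-2}$, and the exponent in Eq. (8) is at most $\varepsilon j/4$. Multiplying the variances by $e^\varepsilon$ multiplies $a^F$ by $e^{\varepsilon|F|}$. By Lemma 1(i), the expected contribution of this range is thus at most
$$C_AR\,e^{\varepsilon j/4-\varepsilon j+\varepsilon j/4}\le C_AR\,e^{-2^{l-1}\omega}.$$
The sum over $l\ge0$ is $o(R)$. Likewise, $\varepsilon=R^{-2}$ gives $Z^0-Z^0_\le=o(R)$.

*Step 2: a correlation bound.* For any set $V$ of nodes,
$$Z_\le^0(V):=\sum_{|F|\le j_0}a^Fh^{\partial F\triangle V}\le CR\prod_{i\in V}m_i,\qquad m_i=h_i+4\sqrt{j_0}\,|v_i|.\tag{9}$$
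Indeed, this sum is obtained from Eq. (5) by exchanging $\Phi_i^+$ and $\Phi_i^-$ for $i\in V$ and keeping the monomials of degree at most $2j_0$. Under the Gaussian measure weighted by such a monomial in $\bar Y$, the mean of $|Y|^2$ is at most $8j_0$. Restricting to $|Y|^2\le16j_0$ therefore loses at most a factor 2. On that set, each exchange costs at most a factor $m_i$ by Eq. (6). Lemma 1(i) then gives Eq. (9).

*Step 3: the mean.* In the free ensemble, Eq. (8) gives $\mathbb EZ_\le=Z^0+o(R)$ directly.

In the simple ensemble, Eq. (9) and the moments in Appendix A bound the effect of $\epsilon_F$ by
$$CR\,\frac{\theta}{N^2}\Big(\sum_ik_i^2m_i\Big)^2\le CR\,(\theta w^2+\omega pw)=o(R).$$
Thus $\mathbb EZ_\le=Z^{\rm s}_\le+o(R)$, where $Z^{\rm s}$ is the part of $Z^0$ coming from simple $F$.

Call a *defect* either a pair within one node, or two disjoint pairs joining the same two distinct nodes. The total $a$-weight $\zeta$ of all defects is $O(1)$, by Eq. (3). Every $F$ is a simple set plus defects, and defects do not alter $\partial F$. Hence $Z^0\le e^\zeta Z^{\rm s}$.

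Conversely, say that two objects conflict if they share a stub or join the same two distinct nodes. The defects conflicting with a given pair have total weight $O(\theta K/N+\theta^2K^4/N^2)$. Multiplied by $j_0$, this is $O(\delta j_0+\omega pw)=o(1)$. So for each simple $F$ with $|F|\le j_0$, the sets of defects conflicting neither with $F$ nor with each other have total weight $e^\zeta-o(1)$. Their union with $F$ determines $F$, whence $Z^0\ge(e^\zeta-o(1))Z^{\rm s}_\le$. With Step 1, we obtain $\mathbb EZ_\le=e^{-\zeta}Z^0+o(R)$.

*Step 4: the variance.* If $F,F'\subset G$, a block contains at most one pair of each set. Two different pairs in the same block form a triple, whose probability factor $2/L_\alpha^2$ is smaller than $(2/L_\alpha)^2$. With $D=F\cap F'$, it follows that
$$\theta^F\theta^{F'}\,\mathbb P(F,F'\subset G)\le(1+o(1))\,a^Fa^{F'}(\theta/a)^D .$$
The terms with $D=\emptyset$ contribute at most $(1+o(1))(\mathbb EZ_\le)^2$ to $\mathbb EZ_\le^2$. By Eq. (9), the others contribute at most
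$$C\sum_{D\ne\emptyset}(\theta a)^DZ_\le^0(\partial D)^2\le CR^2\sum_{D\neq\emptyset}(\theta a)^D\prod_{i\in\partial D}m_i^2 .$$
The last sum is Eq. (5) minus one, evaluated with variances $O(\theta)$ and fields $m_i^2$. Equation (3) gives $\sum_i|v_i|^3=O(R^{-2})$, so $\sum_im_i^2|v_i|=O(\omega)$. By Eq. (6), the sum is at most
$$\mathbb E_Y\,e^{|Y|^2/2+C\omega|Y|}-1=O(\omega\sqrt\theta)\to0 .$$
Thus $\operatorname{Var}Z_\le=o(R^2)$. Chebyshev's inequality and Step 1 complete the proof. ∎

## IV. Results and discussion

### A. The crossover window

Let $X$ have probability density proportional to
$$e^{zx^2/2}\prod_i\cosh(g_ix)\,e^{-g_i^2x^2/2}.\tag{10}$$
Let $W$ be an independent standard Gaussian, and put $\rho=R^2(\sum_iu_i)^2/N\asymp1/w$.

**Theorem 1.** Assume (A)–(C), and also (S) in the simple ensemble. Fix $z,\lambda\in\mathbb R$ and let $T=T_*(1-z/R^2)$. Then
$$\Big\langle\exp\frac{\lambda\tilde M}{\sum_ik_ig_i}\Big\rangle_T=\mathbb E\,e^{\lambda X}+o_P(1),\tag{11}$$
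$$\Big\langle\exp\frac{\lambda\sqrt N\,M}{\sqrt{1+\rho}}\Big\rangle_T=\mathbb E\exp\frac{\lambda(\sqrt\rho\,X+W)}{\sqrt{1+\rho}}+o_P(1).\tag{12}$$
Moreover,
$$T_{\rm co}=T_*+O_P\Big(\sqrt{K^{5-\gamma}/N}\Big)=T_*\,[1+o_P(1)].\tag{13}$$

*Proof.* By symmetry we may take $\lambda\ge0$. Equation (4) and the two lemmas give
$$\big\langle e^{\sum_i b_iS_i}\big\rangle_T=e^{\sum_i b_i^2/2}\,\mathbb Ee^{\eta X}+o_P(1).$$
For Eq. (11), take $b_i=\lambda k_i/\sum_lk_lg_l$, so that $\sum b_i^2=O(R^{-2})$ and $\eta\to\lambda$. For Eq. (12), take $b_i=\lambda/\sqrt{N(1+\rho)}$, so that $\sum b_i^2=\lambda^2/(1+\rho)$ and $\eta=\lambda\sqrt{\rho/(1+\rho)}+o(1)$. Both choices meet the conditions on the fields, by Appendix A.

The Laplace transforms of $X$ are bounded uniformly in $N$, by Eq. (7). Passing to subsequences, Eq. (11) therefore also holds for all moments. The square of $\sum_ik_ig_i$ has the order of the right side of Eq. (1). Since $-x^4/12\le\sum_i\psi(g_ix)\le0$, the moment $\mathbb EX^2$ tends to $0$ as $z\to-\infty$ and to $\infty$ as $z\to\infty$, uniformly in $N$. Monotonicity in $T$ then gives $T_{\rm co}=T_*[1+O_P(R^{-2})]$, and $T_*/R^2\asymp w$. ∎

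A constant factor in Eq. (1) would not affect Eq. (13). Below the natural cutoff, $\max_i g_i\to0$ and Eq. (10) reduces to the Curie–Weiss form $\exp(zx^2/2-x^4/12)$. The Binder cumulant of $\tilde M$ then goes from $0$ to $2/3$ across the window.

At the natural cutoff for $\gamma=3$, the largest hubs remain individually visible in Eq. (10). A density of this type [9], and the width $w$ [8], were found earlier for annealed networks with $3<\gamma<5$.

To write $T_*$ explicitly, put $\tau=\coth(1/T_*)=T_*+O(1/T_*)$ and
$$\kappa_s=\frac{\langle s(s-1)\rangle}{\langle s\rangle},\qquad\kappa_t=\frac{\langle t(t-1)\rangle}{\langle t\rangle},\qquad\kappa_{st}=\frac{\sqrt2\,\langle st\rangle}{\sqrt{\langle s\rangle\langle t\rangle}} .$$
For the clustered network, Eq. (2) states that $\tau$ is the largest eigenvalue of
$$\begin{pmatrix}\kappa_s&\kappa_{st}\\ \kappa_{st}&2\kappa_t+1-1/\tau\end{pmatrix}.\tag{14}$$
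This is the equation of Ref. [6], evaluated with the moments of the finite network. Theorem 1 establishes it for diverging moments and gives its precision. For the twin, the term $1/\tau$ is absent. For the unclustered network, $\tau=\langle k^2\rangle/\langle k\rangle-1$.

### B. Case $\gamma=3$

Consider the degrees of Ref. [7] with their natural cutoff, in either ensemble. Here $w=O_P(1)$, both $\kappa_t$ and $\kappa_{st}$ are bounded, and $\langle s^2\rangle=\frac n2\ln N+O_P(1)$. Theorem 1 gives
$$T_{\rm co}^{\rm cl}=\frac{n}{2\mu}\ln N+O_P(1),\qquad T_{\rm co}^{\rm un}=\frac{n}{2(\mu+2\nu)}\ln N+O_P(1).\tag{15}$$
The gap grows as $\ln N$, and the ratio tends to $1+2\nu/\mu$.

The clustered slope does not depend on $\nu$. Reference [7] fitted slopes $1.38$, $1.25$ and $1.09$ for $\nu=0,1,2$, which Eq. (14) suggests is a preasymptotic effect. Neglecting $1/\tau$, it gives
$$\frac{d\tau}{d\kappa_s}=\frac12+\frac{\kappa_s-2\nu-1}{2\sqrt{(\kappa_s-2\nu-1)^2+8\nu\mu}} .$$
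As an illustration only, the continuum estimates of Ref. [7] give $\mu=6$ and $\kappa_s\approx11.5$ for $k_0=3$ and $N=3\times10^4$. The derivative is then $0.89$ for $\nu=1$ and $0.78$ for $\nu=2$. The ratios of the fitted slopes to that for $\nu=0$ are $0.91$ and $0.79$.

### C. Case $\gamma<3$

With Poisson triangles, Theorem 1 again gives $T_{\rm co}^{\rm cl}/T_{\rm co}^{\rm un}\to1+2\nu/\mu$. The cutoff decides whether the ordinary magnetization detects the crossover. For $K\ll N^{1/(5-\gamma)}$ we have $\rho\to\infty$, and $M$ follows Eq. (10). For $K\gg N^{1/(5-\gamma)}$ in the free ensemble, $\rho\to0$ and $\sqrt NM$ remains a standard Gaussian throughout the window. This is why Eq. (1) uses $\tilde M$.

At the cutoff $\sqrt N$ of Ref. [7], forbidding multiple connections changes even the leading term. The hubs then form a dense core, as in percolation on simple scale-free graphs [14]. Let $\Omega(\mu)$ be the norm of the integral operator with kernel $xy/(\mu+xy)$ on $L^2((0,1),\,nx^{-\gamma}dx)$.

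**Theorem 2.** For the degrees of Ref. [7] with $2<\gamma<3$, $\nu>0$ and cutoff $\sqrt N$, in the simple ensemble,
$$N^{-(3-\gamma)/2}\,T_{\rm co}^{\rm cl}\to\Omega(\mu),\qquad N^{-(3-\gamma)/2}\,T_{\rm co}^{\rm un}\to\Omega(\mu+2\nu)$$
in probability, and $1<\Omega(\mu)/\Omega(\mu+2\nu)<1+2\nu/\mu$.

*Proof.* Put $m=N^{(3-\gamma)/2}$, $T_\dagger=m\,\Omega(\mu)$ and $P_{il}=s_is_l/(L_1+s_is_l)$. Call *hubs* the nodes with $s_i\ge\varkappa\sqrt N$, for small $\varkappa$. On the hubs, $P/m$ is a discretization of the operator truncated at $\varkappa$. The remaining entries have Hilbert–Schmidt norm $O(\varkappa^{(3-\gamma)/2})$. Thus $\|P\|=(1+o(1))T_\dagger$. The right side of Eq. (1) is of order $\sqrt m\sum_ik_i^2$.

Condition on at most $\ell=\lceil\ln^2N\rceil$ blocks, none of which joins $i$ and $l$, and let $s'_i$ count the unused link stubs. By Eq. (B1), a triangle joins $i$ and $l$ with probability $O(t_it_l/N)=o(1)$. The probability $\pi$ that a link joins them obeys $\pi=(s_i's_l'/L_1)(1-\pi+o(1))$, so
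$$\pi=(1+o(1))\frac{s_i's_l'}{L_1+s_i's_l'}.\tag{16}$$

Take $T=(1+\varepsilon)T_\dagger$. By Fisher's inequality [15], $\langle S_iS_l\rangle_T$ is at most the sum of $\theta^{\rm length}$ over self-avoiding walks from $i$ to $l$. Count two consecutive sides of a triangle as one step, so that different steps use different blocks. For $j\le\ell$, the expected weight of the $j$-step walks is then at most $[(\theta Q)^j]_{il}$, where
$$Q_{il}=(1+o(1))P_{il}+Ct_it_l/N,\qquad\|\theta Q\|\le1-\varepsilon/3 .$$
These walks contribute $O_P(\sum_i k_i^2)$ to $\langle\tilde M^2\rangle_T$. With high probability, the total weight of the $\ell$-step walks is smaller than any power of $1/N$. Longer walks can be cut into such pieces, and are negligible. Hence Eq. (1) fails.

Now take $T=(1-\varepsilon)T_\dagger$. By Eq. (16), the links among the $\asymp m$ hubs have probabilities $(1+o(1))P_{il}\ge c$ and are asymptotically pairwise uncorrelated. Apply Chebyshev's inequality to the Rayleigh quotient at the Perron vector of $P$ on the hubs, whose entries are all of the same order. For small $\varkappa$, it shows that the hub graph is dense, with largest eigenvalue at least $(1-\varepsilon/2)T_\dagger$.

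Bollobás *et al.* [16] proved that bond percolation on a sequence of dense graphs has a component of linear size, with high probability, if the retention probability times the largest eigenvalue exceeds $1+c$. Moreover, $\langle S_iS_l\rangle_T$ is at least the probability that $i$ and $l$ are connected in percolation with retention $\theta$ [17]. Therefore $\langle\tilde M^2\rangle_T\ge cNm^2\asymp m\sum_i k_i^2$, and Eq. (1) holds.

The unclustered network is treated identically, using $k_i=s_i+O(\ln N)$ and $\langle k\rangle\to\mu+2\nu$. The strict inequalities hold pointwise for the positive kernels, and hence for their norms. ∎

The same comparison gives $\Omega(\mu)<n/[(3-\gamma)\mu]$. The usual estimate $\langle k^2\rangle/\langle k\rangle$ thus has the correct exponent at this cutoff, but too large a prefactor.

### D. Role of loops and power-law triangles

Equation (14) separates two effects of the triangles. The value $\tau^{\rm un}$ is exactly the Rayleigh quotient of the twin matrix at the vector $(\sqrt{\langle s\rangle},\sqrt{2\langle t\rangle})$. The clustered matrix differs from the twin matrix only by $-1/\tau$ in one diagonal entry. Consequently,
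$$\tau^{\rm un}\le\tau^{\rm tw},\qquad 0\le\tau^{\rm tw}-\tau^{\rm cl}\le1/\tau^{\rm cl}.\tag{17}$$
In the range of Theorem 1, it follows that $T^{\rm cl}_{\rm co}/T^{\rm tw}_{\rm co}\to1$. The whole leading increase over $T_{\rm co}^{\rm un}$ occurs already in a network without built-in triangles.

The mechanism is simple. In the clustered network and its twin, the link stubs of a hub are matched only to link stubs, where other hubs are well represented. In the unclustered network they are diluted among $2\nu N$ additional stubs, which belong mostly to nodes of low degree.

Theorem 1 also determines $T_{\rm co}$ in the case left open in Ref. [7]. Let links and triangles have different exponents, both larger than 2, and a common cutoff. The kind with the larger exponent is light. The smaller exponent plays the role of $\gamma$, and Eq. (14) gives, in probability,
$$T_{\rm co}^{\rm cl}\sim\max\Big\{\frac{\langle s^2\rangle}{\langle s\rangle},\frac{2\langle t^2\rangle}{\langle t\rangle}\Big\},\qquad
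\frac{T_{\rm co}^{\rm cl}}{T_{\rm co}^{\rm un}}\sim\begin{cases}1+2\langle t\rangle/\langle s\rangle,&\text{heavy links,}\\[2pt]1+\langle s\rangle/(2\langle t\rangle),&\text{heavy triangles.}\end{cases}$$
For equal exponents one keeps the full matrix in Eq. (14), subject to (C).

## V. Summary

For quenched clustered networks with $2<\gamma\le3$, we have obtained the center and the width of the Ising crossover, and the magnetization law within it. The results apply to unclustered networks as well. They prove the increase of $T_{\rm co}$ observed in Ref. [7] and give its asymptotic value. In the range of Theorem 1 they also revise its interpretation: the increase is due to degree correlations, and the loops shift $T_*$ downward by at most about $1/T_*$.

The theorems concern uniform ensembles and the criterion in Eq. (1). We have not shown that this criterion agrees with the maximum of the fluctuations of $M$ used in Ref. [7]. For simple networks with $\gamma<3$, we obtain only the leading term at the cutoff $\sqrt N$, and no result for other cutoffs violating (S). The natural cutoff for $\gamma<3$, and the degenerate case excluded by (C), are not treated.

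## Appendix A: Finite-size estimates for the degrees

Summation by parts in (A) and (B) gives $\sum_ik_i\asymp N$ and $\sum_ik_i^j\asymp NK^{j+1-\gamma}$ for $j=2,3,4$. The only exception is $\sum_ik_i^2\asymp N\ln N$ for $\gamma=3$. The moments of $d_{i\alpha}$ for a heavy kind have the same orders. Thus $\theta\asymp N/\sum_i k_i^2$, with $p\asymp1$ for $\gamma<3$ and $p\asymp1/\ln N$ for $\gamma=3$.

The entries of $\Gamma$ involving a light kind tend to zero, by Cauchy–Schwarz. So some heavy kind has $e_\alpha\ge1/2$, and for this kind
$$c\sqrt{\theta/N}\,d_{i\alpha}\le u_i\le|v_i|\le C\sqrt{\theta/N}\,k_i .$$
This gives Eq. (3), as well as
$$\sum_ik_iu_i\asymp\sum_ik_i|v_i|\asymp\Big(\sum_ik_i^2\Big)^{1/2},\qquad\sum_iu_i\asymp\sum_i|v_i|\asymp\sqrt{\theta N}.$$
It also gives $\max_ig_i\asymp n_h^{-1/4}$, where $n_h=NK^{1-\gamma}\ge c$.

To prove Eq. (7), put $b=|y|K\sqrt{\theta/N}$. The nodes with $d_{i\alpha}-1\ge cK$ yield
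$$I(y)\ge c\,n_h\min(b^4,b^2)\asymp\min\{(y/R)^4,\ py^2\}.$$
This suffices for $\gamma<3$, where $p\asymp1$.

For $\gamma=3$ we have $R^{-2}=O(\theta)$. If $b\le b_0$, the last display gives $I(y)\ge cb_0^{-2}(y/R)^4$. If $b>b_0$, summing over the nodes with $d_{i\alpha}-1\ge K/b$ gives $I(y)\ge c\,\theta y^2\ln[c\min(b,K)]$. A large $b_0$ proves Eq. (7).

## Appendix B: Probabilities of prescribed blocks

In the free ensemble, $j$ disjoint pairs and $j'$ further triples of one kind lie in blocks with probability
$$[L/r]_{j+j'}\,(r!)^{j+j'}\big/\,[L]_{2j+3j'},$$
where $[\cdot]$ denotes a falling factorial. This gives Eq. (8) and its extension to triples.

For the simple ensemble we adapt the standard switching argument to triangles. For ordinary graphs, Eq. (16) is due to Gao *et al.* [18]. Let $\Delta$ be the sum of the $K+1$ largest degrees, and put
$$\delta=\Delta/N+K\sum_ik_i^2/N^2 .$$
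By (A), $\Delta/N\le C\min\{K^2/N,\,(K/N)^{(\gamma-2)/(\gamma-1)}\}$. Hence $\delta\to0$ in both theorems. Under (S), we have $\delta R^2=O(w)$ for $\gamma<3$, and $\delta R^2=O(\ln N\min\{K/\sqrt N,K^{-1/2}\})$ for $\gamma=3$. Both tend to zero.

Let $B$ be a family of $j=o(N)$ blocks, and $b=\{x_1,\dots,x_r\}$ a further block such that $B\cup\{b\}$ is simple. Let $\pi_b$ be the probability, given $B\subset G$, that no two nodes of $b$ are adjacent. We claim that
$$\mathbb P(b\in G\mid B\subset G)=\frac{(r-1)!}{L^{r-1}}\big[\pi_b+O(\delta+j/N)\big].\tag{B1}$$

Start from a network containing $B$ and $b$. Exchange $x_2,\dots,x_r$ with stubs $y_2,\dots,y_r$ of the same kind, taken from distinct blocks outside $B\cup\{b\}$. The result is simple if those blocks and $b$ are at mutual distance at least 2. This excludes $O(\Delta+j)$ choices for each stub, so there are $L^{r-1}[1-O(\delta+j/N)]$ valid moves.

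A resulting network arises from at most $(r-1)!$ moves, one for each ordering of the partners of $x_1$. This proves the upper bound $(r-1)!\,L^{1-r}[1+O(\delta+j/N)]$.

To count the reverse moves precisely, condition only on $B$ and reveal in turn the blocks containing $x_1,\dots,x_r$. By the upper bound, a new partner lies on or next to a node of $b$ or of an earlier such block, through connections already revealed, with probability $O(\Delta/N)$. A partner has mean degree $O(\sum_i k_i^2/N)$. It is therefore joined to one of these blocks by a further block with probability $O(K\sum_i k_i^2/N^2)$.

Outside these two events, all $(r-1)!$ reverse moves are valid if no two nodes of $b$ are adjacent, and none is valid otherwise. Double counting gives Eq. (B1). The upper bound also gives $1-\pi_b\le C\sum k_ik_l/N$, summed over the pairs in $b$.

Finally, complete each pair of triangle kind in $F$ by a third stub, and apply Eq. (B1) block by block. At most $O(\Delta+j)$ choices of each third stub violate simplicity. The terms $k_ik_l/N$ involving that stub average to $O(\delta)$. Summing over the completions gives Eq. (8), and triples need no completion.
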